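\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\U}{{\rm U}}
\newcommand{\Prop}{{\rm Prop}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Full}{{\rm Full}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\set}{{\sf set}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bV}{{\bf V}}
\newcommand{\two}{{\bf 2}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title{Russell's Levels of Real Numbers in Univalent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homotopy type theory without resizing has one type of Dedekind reals for each universe. We show that this dependence on the universe cannot be eliminated. There is a model with univalent universes, W-types, truncations and pushouts in which every universe contributes new real numbers, and no type in a universe maps onto the reals of that universe. The universes are constructed from a topological property that resembles Palmgren's functional reducibility. The same construction shows that the cumulative hierarchy of sets may satisfy Strong Collection and dependent choice and yet refute Subset Collection.
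\end{abstract}

\maketitle

In a ramified type theory a Dedekind cut has a level, and so there are as many real lines as there are levels. Russell (1908) identified them by the axiom of reducibility. Palmgren (2018) observed that one case of this axiom is constructively harmless: a total \emph{functional} relation is the graph of a function, and can therefore be lowered to the level of its domain and codomain. With dependent choice this places all real numbers on the lowest level.

Homotopy type theory has functional reducibility but does not assume dependent choice, and Russell's problem returns. The cuts with values in the universe $\U_n$ form a type $\bR_n$ in $\U_{n+1}$. The HoTT Book offers several ways round this, among them a resizing axiom (Univalent Foundations Program 2013, \S 11.2). Are they needed, or can one prove that $\bR_n$ is equivalent to a type in $\U_n$, or that the sequence
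$$\bR_0\subseteq \bR_1\subseteq \bR_2\subseteq\cdots$$
stabilizes? The expected answer is that one cannot; see Contente and Maietti (2024, \S 3.3). But univalence and higher inductive types do lower the level of other constructions, such as quotients, images and Cauchy completions, and to our knowledge no countermodel has been given.

In this paper we give one. In it \emph{every} inclusion above is proper, and no type in $\U_n$ maps onto $\bR_n$. The method is to use homotopy invariance of sheaves as a means of constructing universes. We say that a sheaf has low level if it does not depend on certain real parameters. A function between such sheaves cannot depend on these parameters either, since intervals are connected. By univalence the same then holds for families of types, and so the sheaves of low level form a universe. A Dedekind cut is given by a relation that is total but not functional, and it can follow a parameter.

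The closest earlier result is due to Lubarsky and Rathjen (2008). Building on Lubarsky (2005), they showed that CZF with Exponentiation in place of Subset Collection does not prove that the Dedekind reals form a set. We borrow from them the idea of letting a new generic real appear after every stage. Their model is one of first-order set theory, and provides neither univalent universes nor a hierarchy of levels. For univalent type theory, Uemura (2019) refuted propositional resizing in a model, and Swan showed that resizing for the type of $\lnot\lnot$-stable propositions is unprovable (see de Jong and Escard\'o 2026, \S 2.3). Swan (2019) has also announced that forms of Fullness and Collection fail in cubical sets over a Brouwerian metatheory; see de Jong and Escard\'o (2023, \S 1.1). These results leave our question open, since resizing and Fullness are only sufficient conditions for the reals to be small. In the other direction, small Dedekind reals can be added without increasing the consistency strength (Swan 2022).

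Whether the cumulative hierarchy satisfies Strong Collection or Subset Collection was asked in \S 10.5 of the HoTT Book; see also Eleftheriadis (2021). In view of Swan's announcement we do not claim the bare unprovability of these axioms as new. We prove two sharper statements. Subset Collection can fail in the presence of both Strong Collection and dependent choice, and Collection can fail when the lowest universe is classical.

Section 1 fixes the type theory. The model is constructed in Sections 2 and 3, and its real numbers and sets are examined in Section 4. Section 5 treats a classical lowest universe.

\section{Levels in univalent type theory}

By HoTT we mean intensional Martin-L\"of type theory with $\Pi$, $\Sigma$, identity types, $+$, ${\bf 0}$, ${\bf 1}$, $\bN$ and function extensionality, together with the following.
\begin{itemize}
\item Univalent universes $\U_0,\U_1,\ldots$ \`a la Tarski, closed under these constructions, such that $\U_n$ and its members have codes in $\U_{n+1}$.
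\item W-types, pushouts and $k$-truncations, and hence set quotients. Each universe is closed under these up to equivalence.
\end{itemize}
We choose this formulation, rather than the cumulative universes \`a la Russell of the HoTT Book, because it is the one supported by the semantics quoted in Section 2. No resizing is assumed. We write $\Prop_n$ for the type of propositions in $\U_n$, and $\exists$ and $\lor$ are always truncated. A type is \emph{$\U_n$-small} if it is equivalent to a type in $\U_n$.

Palmgren's principle holds in HoTT for the same reason as in his setoid model. Let $A,B:\U_n$ be sets and let $F:A\to B\to\Prop_r$ be total and functional. Unique choice gives $f:A\to B$ with
$$F(a,b)\Longleftrightarrow f(a)=b,$$
and the right-hand side is in $\Prop_n$, however large $r$ may be.

A \emph{Dedekind real of level $n$} is a pair $x$ of maps $\bQ\to\Prop_n$, written $r<x$ and $x<r$, such that
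\begin{itemize}
\item $(\exists r)\,r<x$ and $(\exists s)\,x<s$,
\item $r<x\Leftrightarrow(\exists r'>r)\,r'<x$ and $x<s\Leftrightarrow(\exists s'<s)\,x<s'$,
\item $\lnot(r<x\land x<r)$,
\item $r<s\Rightarrow r<x\lor x<s$.
\end{itemize}
These form a set $\bR_n:\U_{n+1}$, which embeds in $\bR_{n+1}$.

Let $\bV_n$ be the cumulative hierarchy over $\U_n$. We use the following facts from \S 10.5 of the HoTT Book and Gylterud (2018). The type $\bV_n$ can be constructed as the set quotient of the W-type $({\sf W}A:\U_n)A$ by truncated bisimulation. For $A:\U_n$ and $f:A\to\bV_n$ there is an element $\set(A,f)$ with
$$x\in\set(A,f)\Longleftrightarrow(\exists a:A)\,x=f(a),$$
and every element is merely of this form. Equality and membership are $\U_n$-small, and $\in$-induction holds for all predicates. The axioms of CZF hold in $\bV_n$, with Replacement and Exponentiation in place of Strong Collection and Subset Collection.

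One instance of Subset Collection implies \emph{Fullness}: for all sets $a,b$ there is a set of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes one of them (Aczel and Rathjen 2001). For a set $T:\U_n$ let $\Full_n(T)$ be the following statement.
\begin{quote}
There exist $C:\U_n$ and relations $\rho_c:T\to\two\to\Prop_n$, for $c:C$, such that for every total $\sigma:T\to\two\to\Prop_n$ there exists $c$ with $\rho_c$ total and $\rho_c\subseteq\sigma$.
\end{quote}
Part (b) of the next lemma adapts a known argument; cf.\ Crosilla, Ishihara and Schuster (2005).

\begin{lemma}\label{full}
The following are provable in HoTT.
\begin{itemize}
\item[(a)] If $\bV_n$ satisfies Fullness, then $\Full_n(\bN)$ and $\Full_n(\bN\to\two)$ hold.
\item[(b)] If $\Full_n(\bN)$ holds, then some type in $\U_n$ maps onto $\bR_n$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Both types $T$ have an embedding $e:T\to\bV_n$, by numerals and by sets of numerals respectively. Apply Fullness to $\set(T,e)$ and $\{0,1\}$, and write the resulting set as $\set(C,g)$. Let $\rho_c(t,d)$ say that $\langle e(t),d\rangle\in g(c)$. A total $\sigma$ gives the total relation $\{\langle e(t),d\rangle\mid\sigma(t,d)\}$ in $\bV_n$. This includes some $g(c)$, and then $\rho_c$ is as required.

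(b) Identify $\bN$ with the set of pairs of rationals $r<s$. For $c:C$ define a pair $x_c$ of predicates by
\begin{eqnarray*}
q<x_c&\Longleftrightarrow&(\exists r<s)(\rho_c((r,s),0)\land q<r),\\
x_c<q&\Longleftrightarrow&(\exists r<s)(\rho_c((r,s),1)\land s<q).
\end{eqnarray*}
The $c$ for which $x_c$ is a Dedekind real form a $\U_n$-small type, which maps to $\bR_n$. Given $x:\bR_n$, let $\sigma((r,s),0)$ be $r<x$ and let $\sigma((r,s),1)$ be $x<s$. This relation is total, so it includes a total $\rho_c$. Clearly $q<x_c$ implies $q<x$. Conversely, if $q<x$, take $q<r<s<x$. Then $\rho_c((r,s),1)$ is impossible, so $\rho_c((r,s),0)$ holds and $q<x_c$. The upper cuts are treated symmetrically. Thus $x=x_c$.
\end{proof}

\section{Sheaves}

The metatheory is ZFC with unboundedly many inaccessible cardinals. By a \emph{sheaf} on a topological space $X$ we always mean a hypercomplete sheaf of $\infty$-groupoids. These form an $\infty$-topos $\Sh(X)$ in which equivalences are detected on stalks (Lurie 2009, \S 6.5). Inverse image functors preserve stalks, finite limits, colimits and truncations. The truth value of a proposition is an open set, and the connectives and quantifiers have their usual meaning in topological models (Fourman and Hyland 1979). In particular, an existential statement holds at a point when it has a witness on a neighbourhood of that point.

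Call a sheaf \emph{$\kappa$-small} if its stalks are essentially $\kappa$-small. For sufficiently large inaccessible $\kappa$ this is equivalent to the same condition on its spaces of sections, and to $\kappa$-compactness. There is then an \emph{object classifier} $\cK$, whose sections over an open set $Z$ are the $\kappa$-small sheaves on $Z$ (Lurie 2009, \S 6.1.6). A map $B\to A$ is regarded as a family, with fibre $B_a$ over a local section $a$ of $A$. Families with $\kappa$-small fibres correspond to maps $A\to\cK$.

We rely on two theorems from the literature. The first is due to Shulman (2019, \S 11); for the comparison of his universes with object classifiers see Stenzel (2023).

\begin{thm}\label{ambient}
Let $\kappa_0<\kappa_1<\cdots$ be sufficiently large inaccessible cardinals. Then $\Sh(X)$ is presented by a model of HoTT in which the type constructions have their $\infty$-categorical meaning and the $n$th universe is the classifier $\cK_n$ of $\kappa_n$-small sheaves. $\qed$
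\end{thm}

We call this the \emph{ambient model}. It satisfies resizing, and our task is to make its universes smaller.

Say that a space is \emph{locally contractible} if it has a basis of contractible open sets. No separation axiom is assumed. Let $Y$ be such a space, let $S$ be any space, and let $\pi:S\times Y\to S$ be the projection. A \emph{cylinder} is an open set $G\times J\subseteq S\times Y$ with $J$ contractible. The second theorem is the homotopy invariance of hypersheaves, due to Haine, Porta and Teyssier (2023), who need only weak contractibility.

\begin{thm}\label{fr}
For every cylinder $G\times J$, the functor $\pi^*:\Sh(G)\to\Sh(G\times J)$ is fully faithful. In particular $(\pi^*A)(G\times J)\simeq A(G)$. $\qed$
\end{thm}

This resembles functional reducibility: a function whose domain and codomain do not involve the parameter in $Y$ does not involve it either. For sheaves of sets the following consequence is familiar from the theory of locally connected morphisms (Barr and Par\'e 1980).

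\begin{lemma}\label{preserve}
The functor $\pi^*$ preserves $\Pi$, $\Sigma$, identity types, $+$, ${\bf 0}$, ${\bf 1}$, $\bN$, W-types, pushouts and truncations.
\end{lemma}
\begin{proof}
Only $\Pi$ and W need an argument. Let $f:A\to\Gamma$ and $B\to A$ be maps in $\Sh(S)$, and consider the comparison map
$$\pi^*\Pi_fB\longrightarrow\Pi_{\pi^*f}\pi^*B$$
over a cylinder $G\times J$. By Theorem \ref{fr}, a section on the left consists of some $\gamma\in\Gamma(G)$ and a section of $B_\gamma\to A_\gamma$. A section on the right consists of some $\gamma\in(\pi^*\Gamma)(G\times J)\simeq\Gamma(G)$ and a section of $\pi^*B_\gamma\to\pi^*A_\gamma$. These spaces are equivalent, again by Theorem \ref{fr}. The cylinders form a basis, so the comparison map is an equivalence on stalks.

A W-type is the initial algebra of a polynomial functor, and is obtained by iterating that functor transfinitely from ${\bf 0}$. Since $\pi^*$ commutes with polynomial functors and with colimits, it preserves each stage of the iteration.
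\end{proof}

A sheaf $A$ on an open subset of $S\times Y$ is \emph{independent of $Y$ at $p$} if on some cylinder around $p$ it is equivalent to a sheaf $\pi^*A'$. The set of such points $p$ is open. The next lemma makes these local equivalences uniform over a whole family. The reason is that, by univalence, the relation between a sheaf and its code over $S$ is functional, so that Theorem \ref{fr} applies to it.

\begin{lemma}\label{key}
Let $\cK'$ and $\cK$ classify the $\kappa$-small sheaves on $S$ and on $S\times Y$.
\begin{itemize}
\item[(a)] The map $u:\pi^*\cK'\to\cK$ classifying the inverse image of the universal family is a monomorphism. A section of $\cK$ factors through $u$ if and only if it is independent of $Y$ at every point of its domain.
\item[(b)] Let $B\to A$ be a map of sheaves on a cylinder $G\times J$. Suppose that $A$ and all fibres $B_a$ are independent of $Y$ at every point of their domains. Then $B\to A$ is equivalent to $\pi^*(B'\to A')$ for some map $B'\to A'$ of sheaves on $G$.
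\end{itemize}
\end{lemma}
\begin{proof}
(a) Univalence of a family is expressed by $\Pi$, $\Sigma$ and identity types. So by Lemma \ref{preserve} the inverse image $E$ of the universal family is univalent. For $c,d:\pi^*\cK'$ we thus have
$$(c=d)\simeq(E_c\simeq E_d)\simeq(u(c)=u(d)),$$
and $u$ is a monomorphism; cf.\ Gepner and Kock (2017). A section factors through a monomorphism as soon as it does so locally. By Theorem \ref{fr} the sections of $\pi^*\cK'$ over a cylinder $G\times J$ are the $\kappa$-small sheaves $A'$ on $G$, and $u$ sends $A'$ to $\pi^*A'$. Since $A'$ and $\pi^*A'$ have the same stalks, one is $\kappa$-small exactly when the other is. This proves the second claim.

(b) Take $\kappa$ large enough for $A$ and $B$. By (a), $A$ is given by a section of $\pi^*\cK'$ over $G\times J$, and so $A\simeq\pi^*A'$. The map $A\to\cK$ classifying $B$ sends every local section into the subobject $\pi^*\cK'$. It therefore factors through a map $\pi^*A'\to\pi^*\cK'$ over $G\times J$. By Theorem \ref{fr} this is the inverse image of a map $A'\to\cK'$ over $G$. Let $B'$ be the family that the latter classifies.
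\end{proof}

\section{A ramified model of univalent type theory}

Fix a nonempty locally contractible space $Y$. Let $Y_\bot$ be $Y$ with a new point $\bot$, its open sets being those of $Y$ and the whole space. The homotopy with $H(y,0)=\bot$ and $H(y,t)=y$ for $t>0$ is continuous. Hence $Y_\bot$ is contractible and locally contractible.

Let $I={\mathbb N}\times{\mathbb N}$ be the set of \emph{indices}, and give the index $i=(n,k)$ the level $\ell(i)=n$. Our space is
$$X=\{p\in(Y_\bot)^I\mid \dom(p)\mbox{ is finite}\},\qquad \dom(p)=\{i\mid p_i\ne\bot\},$$
with the topology induced by the product topology. For each $i$ we have $X\cong X_i\times Y_\bot$, where $X_i$ is defined in the same way from $I\setminus\{i\}$. Write $\pi_i:X\to X_i$ for the projection. \emph{Independence of $i$} refers to this decomposition.

A \emph{box} with \emph{support} $F$, a finite subset of $I$, is a set
$$O=\{p\in X\mid p_i\in J_i\mbox{ for all }i\in F\},$$
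where each $J_i\subseteq Y$ is open and contractible. Its \emph{$i$th factor} is $J_i$ if $i\in F$, and $Y_\bot$ otherwise. A box is a cylinder for every $\pi_i$. The boxes around $p$ with support $\dom(p)$ form a neighbourhood basis at $p$. Note that if $p$ arises from $q$ by changing some coordinates to $\bot$, then every neighbourhood of $p$ contains $q$.

An index $i$ is \emph{$n$-hidden at $p$} if
$$\ell(i)>n,\qquad\mbox{or}\qquad \ell(i)=n\mbox{ and }i\notin\dom(p).$$
It is \emph{$n$-hidden on a box} with support $F$ if the same holds with $F$ in place of $\dom(p)$.

A sheaf on an open set $Z\subseteq X$ has \emph{level $n$} if it is $\kappa_n$-small and, at each $p\in Z$, is independent of every index that is $n$-hidden at $p$. Thus it may use the coordinates of lower level freely, those of level $n$ once they have appeared, and those of higher level not at all. The property is local and is preserved by restriction and equivalence. It therefore defines a subobject
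$$\cL_n\hookrightarrow\cK_n.$$

\begin{lemma}\label{box}
Let $i$ be $n$-hidden on a box $O$. Let $B\to A$ be a map of sheaves on $O$ such that $A$ and all fibres $B_a$ have level $n$. Then $B\to A$ is an inverse image along $\pi_i$.
\end{lemma}
\begin{proof}
If $\ell(i)>n$, this is Lemma \ref{key}(b). Suppose that $\ell(i)=n$, so that the $i$th factor of $O$ is $Y_\bot$. For $q\in O$ let $q^-\in O$ be the result of changing $q_i$ to $\bot$. The index $i$ is $n$-hidden at $q^-$. So $A$ is independent of $i$ on a neighbourhood of $q^-$, and hence at $q$. By Lemma \ref{key}(b), applied to the identity of $A$, we get $A\simeq\pi_i^*A'$.

It follows that the map of stalks $A_{q^-}\to A_q$ is an equivalence. Thus any section $a$ of $A$ near $q$ agrees near $q$ with a section $\tilde a$ defined on a neighbourhood of $q^-$. The fibre $B_{\tilde a}$ has level $n$, so it is independent of $i$ at $q^-$, and hence at $q$. Then $B_a$ is also independent of $i$ at $q$. Now Lemma \ref{key}(b) applies to $B\to A$.
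\end{proof}

\begin{lemma}\label{closure}
The subobject $\cL_n$ is closed under all the constructions listed in Lemma \ref{preserve}.
\end{lemma}
\begin{proof}
Each closure statement is an inclusion of subobjects, and can be checked on sections over open sets $Z$. So let the arguments of one of the constructions be given over $Z$. They consist of sheaves of level $n$, possibly with a family whose fibres have level $n$, or with sections (for identity types), or with maps (for pushouts). The result is $\kappa_n$-small by Theorem \ref{ambient}.

Let $i$ be $n$-hidden at $p\in Z$, and take a box $O\subseteq Z$ around $p$ with support $\dom(p)$. Then $i$ is $n$-hidden on $O$. Over $O$ the sheaves and families are inverse images along $\pi_i$ by Lemma \ref{box}, and so are the sections and maps by Theorem \ref{fr}. By Lemma \ref{preserve} the result is an inverse image too. It is therefore independent of $i$ at $p$.
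\end{proof}

\begin{lemma}\label{univ}
If $\ell(i)>n$, then $\cL_n$ with its universal family is an inverse image along $\pi_i$. Consequently $\cL_n$ has level $n+1$.
\end{lemma}
\begin{proof}
Let $\cK'$ classify the $\kappa_n$-small sheaves on $X_i$, and define $\cL'\hookrightarrow\cK'$ like $\cL_n$, using the indices other than $i$. Since $i$ is $n$-hidden everywhere, Lemma \ref{key}(a) shows that $\cL_n$ is a subobject of $\pi_i^*\cK'$. We claim that it equals $\pi_i^*\cL'$. Comparing sections over a cylinder $G\times J$, we have to show that a sheaf $A'$ on $G$ has level $n$ if and only if $\pi_i^*A'$ has level $n$ on $G\times J$.

Let $j\ne i$ and $(s,y)\in G\times J$. The index $j$ is $n$-hidden at $s$ exactly when it is $n$-hidden at $(s,y)$. Moreover, $A'$ is independent of $j$ at $s$ exactly when $\pi_i^*A'$ is independent of $j$ at $(s,y)$. For one direction take inverse images along $\pi_i$, and for the other along $s'\mapsto(s',y)$; both maps commute with forgetting the $j$th coordinate. This proves the claim.

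Finally, $\cL_n$ is $\kappa_{n+1}$-small, being a subobject of $\cK_n$, and every $(n+1)$-hidden index has level greater than $n$.
\end{proof}

Putting the lemmas together we obtain the model.

\begin{thm}\label{model}
Interpreting $\U_n$ by $\cL_n$, and all other constructions as in the ambient model, gives a model ${\mathcal M}(Y)$ of HoTT.
\end{thm}
\begin{proof}
In the ambient model $\cL_n$ is a type $(\Sigma A:\cK_n)L_n(A)$, where $L_n$ is a family of propositions. We decode its elements through the first projection. This projection is an embedding, so $\cL_n$ is univalent. By Lemma \ref{closure} the operations on the codes in $\cK_n$ lift to $\cL_n$, with unchanged decodings. An $(n+1)$-hidden index is $n$-hidden, so the inclusion of $\cK_n$ in $\cK_{n+1}$ lifts as well. By Lemma \ref{univ}, $\cL_n$ has a code in $\cL_{n+1}$.
\end{proof}

\section{Real numbers and sets in the model}

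Both negative results of this section come from the following observation. We identify a set $T$ with the constant sheaf on it, which has level $0$ for the sets used below.

\begin{lemma}\label{inv}
Let $i$ be $n$-hidden on a box $O$, let $A$ have level $n$ on $O$, and let $P:A\times T\to\Prop_n$ be defined over $O$. Let $a$ be a section of $A$ over a cylinder $G\times J\subseteq O$ for $\pi_i$. Then for each $t\in T$ the truth value of $P(a,t)$ has the form $G_t\times J$.
\end{lemma}
\begin{proof}
By Lemma \ref{box} the sheaf $A$ and the family $P(-,t)$ are inverse images along $\pi_i$. By Theorem \ref{fr} so is the section $a$. Hence so is $P(a,t)$.
\end{proof}

\subsection*{Real numbers}
Take $Y={\mathbb R}$. Let $i$ be an index of level $n$, and put $D_i=\{p\mid p_i\ne\bot\}$. The coordinate $p\mapsto p_i$ is a continuous real function on $D_i$. It defines a Dedekind real $x_i$ over $D_i$, where $r<x_i$ and $x_i<r$ have the truth values $\{p\in D_i\mid r<p_i\}$ and $\{p\in D_i\mid p_i<r\}$. These are independent of every index other than $i$, and $i$ is not $n$-hidden at any point of $D_i$. So $x_i$ is a section of $\bR_n$.

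\begin{thm}\label{main}
The following hold in ${\mathcal M}({\mathbb R})$ for every $n$.
\begin{itemize}
\item[(a)] For all $A:\U_n$ and $f:A\to\bR_n$, the map $f$ is not surjective.
\item[(b)] The type $\bR_n$ is not $\U_n$-small.
\item[(c)] The embedding $\bR_n\to\bR_{n+1}$ is not surjective.
\item[(d)] $\bV_n$ satisfies the negation of Fullness.
\end{itemize}
\end{thm}
\begin{proof}
(a) We must show that for local sections $A$ and $f$, surjectivity of $f$ holds on no nonempty open set. Suppose that it holds on a box $O$. Choose an index $i$ of level $n$ outside the support of $O$, and a point $q\in O$ with $q_i=0$. By surjectivity there are a cylinder $G\times J\subseteq O\cap D_i$ around $q$ and a section $a$ of $A$ over it with $f(a)=x_i$. Here $G$ is nonempty and $J$ is an open interval around $0$.

By Lemma \ref{inv} the truth value of $0<f(a)$ has the form $G_0\times J$. The truth value of $0<x_i$ on the cylinder is $G\times(J\cap(0,\infty))$, which does not have this form. This is a contradiction.

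Part (b) is immediate from (a). Since $\bR_n:\U_{n+1}$, part (c) follows from (a) for $n+1$. Part (d) follows from (a) and Lemma \ref{full}.
\end{proof}

\begin{remark}
{\em Reading ${\bf P}_n(A)$ as $A\to\Prop_n$ interprets Palmgren's ramified type theory IRTT in HoTT. So (c) also shows that IRTT, without its optional axiom of dependent choice, does not reduce the cuts of level $n+1$ to level $n$, for any $n$.}
\end{remark}

\subsection*{Strong Collection}
Recall that this is the scheme
\begin{eqnarray*}
\lefteqn{(\forall x\in a)(\exists y)\varphi(x,y)\Longrightarrow}\\
&&(\exists b)\bigl[(\forall x\in a)(\exists y\in b)\varphi(x,y)\land(\forall y\in b)(\exists x\in a)\varphi(x,y)\bigr],
\end{eqnarray*}
where $\varphi$ is a first-order formula of set theory, possibly with parameters.

\begin{thm}\label{coll}
For every $Y$ and $n$, the hierarchy $\bV_n$ of ${\mathcal M}(Y)$ satisfies Strong Collection.
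\end{thm}
\begin{proof}
First let $\ell(i)>n$. By Lemmas \ref{univ} and \ref{preserve} the type $({\sf W}A:\U_n)A$ is the inverse image of the corresponding W-type on $X_i$. Bisimulation is the unique relation satisfying its recursion equation, and $\pi_i^*$ preserves that equation. Thus $\bV_n$ and its membership relation are inverse images along $\pi_i$. By Lemma \ref{preserve} so is every subobject of a power of $\bV_n$ defined by a first-order formula. Theorem \ref{fr} now gives the following.
\begin{itemize}
\item[($*$)] If $\ell(i)>n$ and $G\times J'\subseteq G\times J$ are cylinders for $\pi_i$, then every section of $\bV_n$ over $G\times J'$ extends to $G\times J$. A formula with parameters over $G\times J$ holds there if it holds on $G\times J'$.
\end{itemize}

Suppose that $(\forall x\in a)(\exists y)\varphi(x,y)$ holds near some point. Take a box $O$ around that point on which it holds, and on which $a=\set(A,f)$ with $A$ of level $n$. Call a box $O'\subseteq O$ \emph{wide} if it has the same $i$th factor as $O$ for every $i$ that is $n$-hidden on $O$.

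Let $K$ be the set of pairs $(O',\alpha)$, with $O'$ wide and $\alpha\in\pi_0(A(O'))$, such that $\varphi(f(\alpha),y)$ holds on $O'$ for some $y\in\bV_n(O')$. Choose one such $y$ for each pair. We have $|K|<\kappa_n$. For each $i$ that is $n$-hidden on $O$, the coproduct
$$C=\coprod_{(O',\alpha)\in K}O'$$
is an inverse image along $\pi_i$, as each summand is. So $C$ has level $n$ on $O$. The chosen sections give a map $g:C\to\bV_n$, and we put $b=\set(C,g)$. By construction $(\forall y\in b)(\exists x\in a)\varphi(x,y)$ holds on $O$.

It remains to show that every germ of $A$ at a point $q\in O$ is represented by a pair in $K$. Represent the germ by a section $\alpha$ over a box around $q$ inside $O$. This box differs from $O$ in finitely many factors. By Lemma \ref{box} and Theorem \ref{fr} we can extend $\alpha$ along the hidden ones, one at a time, to a wide box $O_1$.

Let $q^-$ arise from $q$ by changing to $\bot$ all coordinates of level $n$ outside the support of $O$. Then $q^-\in O_1$. By hypothesis there is a section $y$ with $\varphi(f(\alpha),y)$ on a box $O_2\subseteq O_1$ around $q^-$. This box contains $q$, and its factor at each hidden index of level $n$ is $Y_\bot$. Finitely many applications of ($*$) extend $y$ to a wide box inside $O_1$ on which $\varphi(f(\alpha),y)$ still holds. This gives the required pair.
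\end{proof}

\subsection*{Dependent choice}
Let DC be the following principle, for all types $A$ and all proposition-valued relations $R$ on $A$. If $(\forall x)(\exists y)R(x,y)$, then for each $a:A$ there exists $f:\bN\to A$ with $f(0)=a$ and $R(f(k),f(k+1))$ for all $k$. Under DC every Dedekind real is the limit of a rational sequence, and the levels of real numbers collapse. We show that Fullness still does not follow.

Let $Y_{\rm c}=(2^{\mathbb N}\times\{0,1\})\cup\{\eta\}$, where the nonempty open sets are the sets that contain $\eta$ and have countable complement. Each of them is contractible, by the homotopy with $H(y,0)=y$ and $H(y,t)=\eta$ for $t>0$.

\begin{thm}\label{dc}
The model ${\mathcal M}(Y_{\rm c})$ satisfies DC. In it every $\bV_n$ satisfies Strong Collection and the negation of Fullness, and so refutes Subset Collection.
\end{thm}
\begin{proof}
Suppose that the hypotheses of DC hold near $p$. Choose successively sections $a_0=a,a_1,a_2,\ldots$ such that $R(a_k,a_{k+1})$ holds on a box $O_k$ around $p$ with support $\dom(p)$. A countable intersection of nonempty open sets of $Y_{\rm c}$ is nonempty and open. Hence $\bigcap_kO_k$ is again a box around $p$, and on it the sections $a_k$ define the required $f$.

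Strong Collection is Theorem \ref{coll}. By Lemma \ref{full}(a) it remains to refute $\Full_n(\bN\to\two)$. Every box is connected. Indeed, its points with domain equal to its support form a connected set, and every open set including this set includes the box. Therefore $\bN\to\two$ is the constant sheaf on $2^{\mathbb N}$.

Suppose that $C$ and $\rho$ witness $\Full_n(\bN\to\two)$ on a box $O$. Choose $i$ of level $n$ outside the support of $O$. Over $O\cap D_i$ define a relation $\sigma$ by giving $\sigma(t,d)$ the truth value
$$\{p\in O\cap D_i\mid p_i\ne(t,d)\}\qquad(t\in2^{\mathbb N},\ d\in\{0,1\}).$$
These open sets have level $n$, for the same reason as the cut of $x_i$, and $\sigma$ is total. So over some nonempty cylinder $G\times J\subseteq O\cap D_i$ there is a section $c$ of $C$ with $\rho_c$ total and $\rho_c\subseteq\sigma$.

Since $J$ has countable complement, there is a $t$ such that $(t,0)$ and $(t,1)$ both lie in $J$. By Lemma \ref{inv} the truth value of $\rho_c(t,d)$ has the form $G_d\times J$. By totality $G_d$ is nonempty for some $d$. Then $\rho_c(t,d)$ holds at a point whose $i$th coordinate is $(t,d)$. But $\sigma(t,d)$ does not hold at that point, a contradiction.
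\end{proof}

\section{Adding classical logic to the lowest universe}

Excluded middle turns functional reducibility into full reducibility (Palmgren 2018, \S 5), provided it is assumed at the level to be reduced. If it is assumed only for $\U_0$, then total relations defined by unbounded formulas may still behave differently from functions. We use this to refute even the scheme of Collection, which is Strong Collection without the second conjunct.

\begin{thm}
There is a model of HoTT in which excluded middle and the axiom of choice hold for $\U_0$, while an instance of Collection is not valid in $\bV_0$.
\end{thm}
\begin{proof}
Let $\lambda_0<\lambda_1<\cdots$ be the first $\omega$ inaccessible cardinals, and take the ambient model on the space ${\mathbb R}$ with $\kappa_0$ above all of them. For $t\ne0$ put $h(t)=\lfloor 1/|t|\rfloor$. For a nonempty open interval $J$ let $m(J)$ be the least value of $h$ on $J\setminus\{0\}$. We interpret $\U_0$ by the subobject of $\cK_0$ consisting of the locally constant sheaves whose stalk at each $t\ne0$ is $\lambda_{h(t)}$-small. The higher universes are left unchanged.

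Apply Lemma \ref{key}(b) with $S$ a point. It shows that, over $J$, a type in $\U_0$ together with a family of types in $\U_0$ is constant, with $\lambda_{m(J)}$-small base and fibres. Sections and maps are constant by Theorem \ref{fr}. As $\lambda_{m(J)}$ is inaccessible, Lemma \ref{preserve} shows that $\U_0$ is closed under all the constructions. We obtain a model as in Theorem \ref{model}. Excluded middle and choice for $\U_0$ follow from constancy and the same principles in the metatheory.

For a set $x$ in the classical rank $V_{\lambda_{m(J)}}$ define $\check x\in\bV_0(J)$ recursively by $\check x=\set(x,\,y\mapsto\check y)$. By induction, a bounded formula with such parameters holds everywhere on $J$ if it is true, and nowhere if it is false.

Every section of $\bV_0$ is locally of the form $\check x$. We prove this by $\in$-induction in the model. Let $v=\set(A,f)$ over $J$, where $A$ is constant and each $f(a)$ is locally of this form. Since $J$ is connected, each $f(a)$ is given by a single set $x_a$ throughout $J$. Looking near a point where $h$ takes the value $m(J)$, we see that $x_a\in V_{\lambda_{m(J)}}$. Then $x=\{x_a\mid a\in\pi_0(A)\}$ belongs to $V_{\lambda_{m(J)}}$, and $v=\check x$.

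Let $\theta(k,y)$ be a $\Pi_1$ formula saying that $y$ is a strictly increasing sequence of $k$ inaccessible cardinals. It is absolute for each $V_{\lambda_m}$, and $V_{\lambda_m}$ contains such a $y$ exactly when $k\le m$. Thus $(\exists y)\theta(k,y)$ holds at $t$ if and only if $k\le m(J)$ for some interval $J$ around $t$. In particular it holds at $0$ for every $k$. On the other hand $h$ is bounded near each $t\ne0$. The sentence
$$\psi\equiv(\exists k\in\omega)\lnot(\exists y)\theta(k,y)$$
therefore has the truth value ${\mathbb R}\setminus\{0\}$, and
$$(\forall k\in\omega)(\exists y)(\psi\lor\theta(k,y))$$
holds everywhere. A collecting set near $0$ would have the form $\check b$ with $b\in V_{\lambda_m}$ for some $m$. Since $\psi$ does not hold at $0$, the set $b$ would contain some $y$ with $\theta(m+1,y)$. This is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Aczel and M.~Rathjen (2001). \emph{Notes on Constructive Set Theory.} Report 40, Institut Mittag-Leffler.

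\bibitem{BP} M.~Barr and R.~Par\'e (1980). Molecular toposes. \emph{Journal of Pure and Applied Algebra} 17.

\bibitem{CM} M.~Contente and M.~E.~Maietti (2024). On the compatibility of constructive predicative mathematics with Weyl's classical predicativity. arXiv:2407.04161.

\bibitem{CIS} L.~Crosilla, H.~Ishihara and P.~Schuster (2005). On constructing completions. \emph{Journal of Symbolic Logic} 70.

\bibitem{dJE} T.~de Jong and M.~H.~Escard\'o (2023). On small types in univalent foundations. \emph{Logical Methods in Computer Science} 19(2).

\bibitem{dJE2} T.~de Jong and M.~H.~Escard\'o (2026). Examples and counterexamples of injective types. arXiv:2601.12536.

\bibitem{E} I.~Eleftheriadis (2021). The cumulative hierarchy in Homotopy Type Theory. arXiv:2108.06348.

\bibitem{FH} M.~P.~Fourman and J.~M.~E.~Hyland (1979). Sheaf models for analysis. In \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753. Springer.

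\bibitem{GK} D.~Gepner and J.~Kock (2017). Univalence in locally cartesian closed $\infty$-categories. \emph{Forum Mathematicum} 29.

\bibitem{G} H.~R.~Gylterud (2018). From multisets to sets in homotopy type theory. \emph{Journal of Symbolic Logic} 83.

\bibitem{HPT} P.~J.~Haine, M.~Porta and J.-B.~Teyssier (2023). The homotopy-invariance of constructible sheaves. \emph{Homology, Homotopy and Applications} 25(2).

\bibitem{L} R.~S.~Lubarsky (2005). Independence results around constructive ZF. \emph{Annals of Pure and Applied Logic} 132.

\bibitem{LR} R.~S.~Lubarsky and M.~Rathjen (2008). On the constructive Dedekind reals. \emph{Logic and Analysis} 1.

\bibitem{HTT} J.~Lurie (2009). \emph{Higher Topos Theory.} Princeton University Press.

\bibitem{P} E.~Palmgren (2018). A constructive examination of a Russell-style ramified type theory. \emph{Bulletin of Symbolic Logic} 24. Preprint April 2017.

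\bibitem{R} B.~Russell (1908). Mathematical logic as based on the theory of types. \emph{American Journal of Mathematics} 30.

\bibitem{Sh} M.~Shulman (2019). All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.

\bibitem{St} R.~Stenzel (2023). On notions of compactness, object classifiers, and weak Tarski universes. \emph{Mathematical Structures in Computer Science} 33.

\bibitem{Sw} A.~W.~Swan (2019). Choice, collection and covering in cubical sets. Talk, Homotopy Type Theory Electronic Seminar.

\bibitem{Sw2} A.~W.~Swan (2022). Double negation stable h-propositions in cubical sets. Preprint.

\bibitem{Ue} T.~Uemura (2019). Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing. In \emph{TYPES 2018}. arXiv:1803.06649.

\bibitem{HoTT} The Univalent Foundations Program (2013). \emph{Homotopy Type Theory: Univalent Foundations of Mathematics.} Institute for Advanced Study.

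\end{thebibliography}

\end{document}
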